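\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\Ho}{{\rm H}_0^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Singular spectrum of twisted waveguides]{A short proof of the absence of singular continuous spectrum in twisted waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet Laplacian in a tube whose rate of twisting tends to a constant at infinity. Briet, Kova\v{r}\'{\i}k and Raikov showed by Mourre's method that this operator has no singular continuous spectrum, and that its eigenvalues are locally finite away from a discrete set. We deduce both facts from Cook's estimate for finitely many wave packets and Plancherel's theorem in the time variable. The proof uses no conjugate operator, limiting absorption principle or elliptic regularity, and it needs no analysis of band crossings. It applies to every bounded cross-section and requires no smoothness of the rate of twisting.
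\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\re^2$ be a bounded domain, and put $\Omega:=\omega\times\re$. Turning the cross-section at height $x_3$ through an angle $\theta(x_3)$ produces a twisted tube. Suppose that $g:=\theta'$ is bounded. Undoing the rotation transforms the Dirichlet Laplacian in this tube into the operator $H_g$ associated in $\Lt(\Omega)$ with the form
\begin{equation}\label{form}
Q_g[u]:=\int_\Omega\big(|\pd_1u|^2+|\pd_2u|^2+|\pd_3u+g(x_3)\,\pd_\tau u|^2\big)\,dx,\qquad u\in\Ho(\Omega),
\end{equation}
where $\pd_\tau:=x_1\pd_2-x_2\pd_1$. We take \eqref{form} as the definition of $H_g$ for every real $g\in{\rm L}^\infty(\re)$.

This article concerns the singular spectrum of $H_g$ for $g=\beta-\eps$, with $\beta$ constant and $\eps$ decaying. The discrete spectrum in this situation was studied in \cite{EK,BKRS}. Briet, Kova\v{r}\'{\i}k and Raikov \cite[Theorem 2.7]{BKR} proved that, if $\pd\omega\in C^2$, $\eps\in C^1$ and $|\eps(s)|+|\eps'(s)|=O(s^{-2})$, then there is no singular continuous spectrum, and the eigenvalues are locally finite outside a discrete set. They determine the domain of $H_g$, construct a conjugate operator and its unitary group, prove a Mourre estimate in the presence of band crossings, bound a double commutator, and then apply the theory of \cite{Mo,PSS}. We know of no other proof of their theorem. Mourre's method is also the one used for other waveguides in \cite{KT,BDK}, and for general analytically fibered operators in \cite{GN}.

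Our argument runs as follows. Let $P$ be the projection onto the singular subspace of $H_g$, and let $\varphi_t$ be a freely moving wave packet with non-zero velocity in one band of $H_\beta$. The packet meets a perturbation of size $O(t^{-2})$. Hence, by Cook's estimate, it is within $O(|t|^{-1})$ of the absolutely continuous subspace of $H_g$, and
$$
\int_\re\|P\varphi_t\|^2\,dt<\infty .
$$
The waveguide has only one unbounded direction, so finitely many orbits $\varphi_t$ account for all free states in a compact range of non-critical energies. By Plancherel's theorem, the corresponding integrals bound a Hilbert--Schmidt norm. It follows that the singular subspace is finite-dimensional in that range of energies, which settles the eigenvalues and the singular continuous spectrum at once.

The strategy of showing that a localized singular projection is compact belongs to the method of Enss \cite{En}; see also \cite{Si,Mo79,Da}. Here the integral above replaces the decomposition into incoming and outgoing states and the uniform propagation estimates of that method. The estimate on the orbit is Cook's \cite{Co}, and the use of Plancherel's theorem in time goes back to Rosenblum \cite{Ro}. Working with the inverses of the operators is a device familiar from Birman's scattering theory, see \cite[Section XI.3]{RS}. Together with a Caccioppoli estimate, it reduces all we need about the second-order perturbation to one inequality, Lemma \ref{l-V}. Our treatment of the band functions follows \cite[Section 5]{BKR}, and we give the proofs. Apart from textbook facts, we quote only the Rellich--Kato theorem on analytic eigenvectors.

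Section \ref{s-main} contains the statements. Section \ref{s-band} deals with the band functions, and Section \ref{s-packets} with the wave packets. In Section \ref{s-pert} we introduce the perturbation and prove the main theorem. The last subsection, which is not needed for that theorem, extends it to all short-range $\eps$.

\section{Main results}\label{s-main}

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product, linear in the second entry, and the norm of the $\Lt$ space at hand. The Hilbert--Schmidt norm is $\|\cdot\|_{S_2}$, and $\one_J$ is the indicator function of $J$. We set $\jb{s}:=(1+s^2)^{1/2}$ and $\rho(x):=\jb{x_3}^{-1}$. The letter $C$ denotes positive constants which may change from line to line.

The integrand in \eqref{form} equals $|B_g\nabla u|^2$, where
$$
B_g(x)\xi:=\big(\xi_1,\ \xi_2,\ \xi_3+g(x_3)(x_1\xi_2-x_2\xi_1)\big),\qquad B_g^{-1}=B_{-g}.
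$$
Thus $Q_g(u,v)=(\nabla u,M_g\nabla v)$ with $M_g:=B_g^TB_g$. For a fixed bounded $g$ and a constant $\beta$ we have, pointwise in $\Omega$,
\begin{equation}\label{M}
C^{-1}\le M_g\le C,\qquad |M_g-M_\beta|\le C\,|g-\beta| .
\end{equation}
By \eqref{M} and the Poincar\'e inequality, $Q_g$ is closed, $H_g\ge C^{-1}$, and
\begin{equation}\label{H1}
\|H_g^{-1}f\|_{{\rm H}^1(\Omega)}\le C\|f\|,\qquad f\in\Lt(\Omega).
\end{equation}

\subsection{Constant twisting}
Fix $\beta\in\re$, and let $\F$ be the unitary Fourier transform in $x_3$. The operator $L:=i\beta\pd_\tau$ is symmetric on $\Ho(\omega)$. We have $Q_\beta[u]=\int_\re q_k[\F u(\cdot,k)]\,dk$, where
$$
q_k[v]:=\|\nabla v\|^2+\|(k-L)v\|^2,\qquad v\in\Ho(\omega).
$$
Hence $\F H_\beta\F^*=\int_\re^\oplus h_\beta(k)\,dk$, with $h_\beta(k)$ the operator of the form $q_k$. As we recall in Section \ref{s-band}, the eigenvalues of $h_\beta(k)$, repeated according to multiplicity, can be labelled so as to give real-analytic functions $\lambda_\ell:\re\to(0,\infty)$, $\ell\in\N$. Define the set of thresholds
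$$
\T:=\{\lambda_\ell(k)\,:\,\ell\in\N,\ k\in\re,\ \lambda_\ell'(k)=0\}.
$$

\begin{lemma}\label{l-T}
For each $\Lambda\in\re$ the set $\{(\ell,k):\lambda_\ell(k)\le\Lambda\}$ is compact in $\N\times\re$, and $\T\cap(-\infty,\Lambda]$ is finite.
\end{lemma}

\noindent The proof is given in Section \ref{s-band}.

\subsection{The singular spectrum of $H_{\beta-\eps}$}
Write $H:=H_{\beta-\eps}$. Let $P$ be the orthogonal projection onto the singular subspace of $H$, that is, onto the sum of its pure point and singular continuous subspaces.

\begin{theorem}\label{main}
Let $\omega$ be a bounded domain, and let $\eps:\re\to\re$ be measurable with $|\eps(s)|\le C\jb{s}^{-2}$. Then $\one_J(H)P$ has finite rank for every compact $J\subset\re\setminus\T$. Consequently:
\begin{itemize}
\item[(a)] each such $J$ contains only finitely many eigenvalues of $H$, and they have finite multiplicity;
\item[(b)] the eigenvalues of $H$ can accumulate only at points of $\T$;
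\item[(c)] $H$ has no singular continuous spectrum.
\end{itemize}
\end{theorem}

\noindent We prove Theorem \ref{main} in Subsection \ref{ss-proof}.

\begin{remark}
In \cite{BKR} the eigenvalues $E_n(k)$ of $h_\beta(k)$ are labelled in increasing order, and are therefore only piecewise analytic. The exceptional set there is $\E=\E_1\cup\E_2$. Here $\E_1$ consists of the levels at which the analytic continuation of a piece of some $E_n$ is stationary, and $\E_2$ of the levels at which two such continuations cross with slopes of opposite signs.

Below any given level only finitely many $\lambda_\ell$ occur, and two of them either coincide or meet at isolated points. So, on a short interval on either side of any point, the $E_n$ below that level are a fixed rearrangement of these $\lambda_\ell$. The continuations are thus exactly the $\lambda_\ell$, and $\T=\E_1\subset\E$. Therefore Theorem \ref{main} contains \cite[Theorem 2.7]{BKR}. It also removes the set $\E_2$ and the hypotheses on $\pd\omega$ and $\eps'$.
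\end{remark}

A short additional argument, given in Subsection \ref{ss-slow}, yields the following.

\begin{theorem}\label{slow}
Theorem \ref{main} remains true if $|\eps(s)|\le C\jb{s}^{-\alpha}$ for some $\alpha>1$.
\end{theorem}

\section{Band functions for a constant twisting}\label{s-band}

The operators $h_\beta(k)$ have compact resolvents, since $\Ho(\omega)$ embeds compactly in $\Lt(\omega)$. For $v\in{\rm D}(h_\beta(0))$ we have $\|Lv\|^2\le q_0[v]\le\|v\|\,\|h_\beta(0)v\|$, so $L$ has relative bound zero with respect to $h_\beta(0)$. Hence
$$
h_\beta(k)=h_\beta(0)-2kL+k^2\quad\text{on}\quad{\rm D}(h_\beta(0)),
$$
and this is a self-adjoint holomorphic family of type (A). The Rellich--Kato theorem \cite[Theorem VII.3.9]{K} states that, for such a family with compact resolvent, there are real-analytic functions $\lambda_\ell:\re\to\re$ and $\psi_\ell:\re\to\Lt(\omega)$, $\ell\in\N$, such that for every real $k$ the vectors $\psi_\ell(k)$ form an orthonormal basis and $h_\beta(k)\psi_\ell(k)=\lambda_\ell(k)\psi_\ell(k)$.

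For $u\in\Lt(\Omega)$ put $u_\ell(k):=(\psi_\ell(k),\F u(\cdot,k))$. Then, for every Borel set $\Delta\subset\re$,
\begin{equation}\label{parseval}
\|\one_\Delta(H_\beta)u\|^2=\sum_{\ell}\int_{\lambda_\ell^{-1}(\Delta)}|u_\ell(k)|^2\,dk .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l-T}]
Since $\lambda_\ell(k)=q_k[\psi_\ell(k)]$, we have $\|(k-L)\psi_\ell\|\le\sqrt{\lambda_\ell}$ and $\|L\psi_\ell\|\le C\|\nabla\psi_\ell\|\le C\sqrt{\lambda_\ell}$, with $C$ independent of $\ell$ and $k$. Therefore
\begin{equation}\label{growth}
|k|\le C\sqrt{\lambda_\ell(k)} .
\end{equation}
The Feynman--Hellmann formula $\lambda_\ell'=2(\psi_\ell,(k-L)\psi_\ell)$ gives $|(\sqrt{\lambda_\ell})'|\le1$, whence
$$
\sqrt{\lambda_\ell(0)}\le\sqrt{\lambda_\ell(k)}+|k|\le C\sqrt{\lambda_\ell(k)} .
$$
As $\lambda_\ell(0)\to\infty$, the condition $\lambda_\ell(k)\le\Lambda$ bounds both $k$ and $\ell$. This proves the first claim. By \eqref{growth} no $\lambda_\ell$ is constant, so the zeros of each $\lambda_\ell'$ are isolated, and the second claim follows.
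\end{proof}

\section{Wave packets}\label{s-packets}

Put $R_0:=H_\beta^{-1}$. Choose $\ell\in\N$, an open interval $I$ on which $\lambda_\ell'$ does not vanish, and $a\in C_0^\infty(I)$. With $\mu:=1/\lambda_\ell$, we call
$$
\varphi_t:=\F^*\big(e^{-it\mu}a\,\psi_\ell\big)=e^{-itR_0}\varphi_0,\qquad t\in\re,
$$
a \emph{wave packet}. Constants may depend on the packet, but not on $t$.

\begin{lemma}\label{l-packet}
For every $N\in\N$ and $u\in\Lt(\Omega)$ we have
\begin{gather}
\|\rho^NR_0\varphi_t\|\le C_N\jb{t}^{-N},\label{decay}\\
\int_\re|(\varphi_t,u)|^2\,dt=2\pi\int_I\frac{|a(k)|^2}{|\mu'(k)|}\,|u_\ell(k)|^2\,dk .\label{planch}
\end{gather}
\end{lemma}

\begin{proof}
For $b\in C_0^\infty(I;\Lt(\omega))$ let
$$
\Phi_t[b]:=(2\pi)^{-1/2}\int_Ie^{ikx_3-it\mu(k)}\,b(k)\,dk .
$$
The norm of $\Phi_t[b]$ in $\Lt(\Omega)$ does not depend on $t$. An integration by parts gives
$$
t\,\Phi_t[b]=x_3\,\Phi_t[b/\mu']-i\,\Phi_t[(b/\mu')'] .
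$$
Hence $t^N\Phi_t[b]=\sum_{j=0}^Nx_3^j\,\Phi_t[b_j]$, with $b_j\in C_0^\infty(I;\Lt(\omega))$ independent of $t$. Since $|x_3|^j\rho^N\le1$ and $R_0\varphi_t=\Phi_t[\mu a\psi_\ell]$, we obtain \eqref{decay}.

Next, $(\varphi_t,u)=\int_Ie^{it\mu(k)}\,\overline{a(k)}\,u_\ell(k)\,dk$. Taking $\mu(k)$ as the variable of integration and applying Plancherel's theorem, we get \eqref{planch}.
\end{proof}

\begin{lemma}\label{l-cover}
For each compact $\Delta\subset\re\setminus\T$ there are finitely many wave packets $\varphi^1_t,\dots,\varphi^m_t$ such that
$$
\|\one_\Delta(H_\beta)u\|^2\le\sum_{j=1}^m\int_\re|(\varphi^j_t,u)|^2\,dt,\qquad u\in\Lt(\Omega).
$$
\end{lemma}

\begin{proof}
The set $K:=\{(\ell,k):\lambda_\ell(k)\in\Delta\}$ is compact by Lemma \ref{l-T}. At each $(\ell,k)\in K$ we have $\lambda_\ell'(k)\ne0$, so there is a packet in the band $\ell$ with $2\pi|a|^2\ge|\mu'|$ on a neighbourhood $U$ of $k$. Finitely many of the sets $\{\ell\}\times U$ cover $K$. Now compare \eqref{parseval} with \eqref{planch}.
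\end{proof}

\section{The perturbed operator}\label{s-pert}

Throughout this section $g:=\beta-\eps$, $R:=H^{-1}$ and $V:=R-R_0$. The map $\lambda\mapsto1/\lambda$ preserves the null sets of $(0,\infty)$, so $P$ is also the projection onto the singular subspace of $R$.

\subsection{The difference of the inverses}

\begin{lemma}\label{l-V}
Let $|\eps(s)|\le C\jb{s}^{-\alpha}$ with $\alpha>0$. Then $V$ is compact, and
\begin{equation}\label{V}
\|Vf\|^2\le C\,\|f\|\,\|\rho^{2\alpha}R_0f\|,\qquad f\in\Lt(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Lt(\Omega)$, and put $u:=Ry$, $v:=R_0f$. Then
$$
(y,Vf)=(u,f)-(y,v)=Q_\beta(u,v)-Q_g(u,v)=(\nabla u,(M_\beta-M_g)\nabla v).
$$
By \eqref{M} and \eqref{H1}, the modulus of the right-hand side is at most $C\|y\|\,\|\rho^\alpha\nabla v\|$. Hence $\|Vf\|\le C\|\rho^\alpha\nabla v\|$. Testing the equation $H_\beta v=f$ against $\rho^{2\alpha}v\in\Ho(\Omega)$, we find
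$$
(\rho^{\alpha}\nabla v,M_\beta\,\rho^{\alpha}\nabla v)=(\rho^{2\alpha}v,f)-(v\nabla\rho^{2\alpha},M_\beta\nabla v).
$$
Since $|\nabla\rho^{2\alpha}|\le C\rho^{2\alpha}$ and $\|\nabla v\|\le C\|f\|$, this yields $\|\rho^\alpha\nabla v\|^2\le C\|\rho^{2\alpha}v\|\,\|f\|$, and \eqref{V} follows.

The operator $\rho^{2\alpha}R_0$ is compact by \eqref{H1} and Rellich's embedding theorem, because $\rho\to0$ at infinity in $\Omega$. By \eqref{V}, $V$ therefore maps weakly null sequences to null sequences.
\end{proof}

\subsection{The singular part of a wave packet}

\begin{lemma}\label{l-cook}
Under the assumptions of Theorem \ref{main}, every wave packet satisfies $\|P\varphi_t\|\le C\jb{t}^{-1}$.
\end{lemma}

\begin{proof}
Inequality \eqref{V} with $\alpha=2$ and inequality \eqref{decay} with $N=4$ give $\|V\varphi_t\|\le C\jb{t}^{-2}$. Since $\frac{d}{dt}\,e^{itR}\varphi_t=ie^{itR}V\varphi_t$, the limits $w_\pm:=\lim_{t\to\pm\infty}e^{itR}\varphi_t$ exist, and
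\begin{equation}\label{duhamel}
e^{-itR}w_\pm=\varphi_t+i\int_0^{\pm\infty}e^{isR}\,V\varphi_{t+s}\,ds,\qquad t\in\re .
\end{equation}
Moreover, $e^{-isR}w_\pm=\lim_{t\to\pm\infty}e^{itR}\varphi_{t+s}$, so that
$$
(w_\pm,e^{-isR}w_\pm)=\lim_{t\to\pm\infty}(\varphi_t,\varphi_{t+s})=(\varphi_0,\varphi_s).
$$
By \eqref{planch} this function of $s$ is square integrable. It is the Fourier transform of the spectral measure of $R$ for the vector $w_\pm$, so that measure is absolutely continuous. Hence $Pw_\pm=0$, and \eqref{duhamel} gives
\begin{equation}\label{cook}
P\varphi_t=-iP\int_0^{\pm\infty}e^{isR}\,V\varphi_{t+s}\,ds .
\end{equation}
Choosing the sign so that $\pm t\ge0$, we get $\|P\varphi_t\|\le C\int_{|t|}^\infty\jb{s}^{-2}ds\le C\jb{t}^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss-proof}

Let $J\subset\re\setminus\T$ be compact. Since $\T$ is closed, there is a continuous function $\chi$, equal to $1$ on $J$, with compact support $\Delta\subset\re\setminus\T$. Apply Lemma \ref{l-cover} to the vectors of an orthonormal basis of ${\rm Ran}\,P$ and sum over the basis. By Lemma \ref{l-cook},
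\begin{equation}\label{HS}
\|\one_\Delta(H_\beta)P\|_{S_2}^2\le\sum_{j=1}^m\int_\re\|P\varphi_t^j\|^2\,dt<\infty .
\end{equation}
Thus $\chi(H_\beta)P=\chi(H_\beta)\one_\Delta(H_\beta)P$ is compact.

Since $R-R_0$ is compact, so is $F(R)-F(R_0)$ for every polynomial $F$. By the Weierstrass theorem the same holds for every $F$ continuous on $[0,\infty)$. Taking $F(\nu):=\chi(1/\nu)$, $F(0):=0$, we see that $\chi(H)-\chi(H_\beta)$ is compact. Hence $\chi(H)P$ is compact. The orthogonal projection $\one_J(H)P=\one_J(H)\chi(H)P$ is then compact, and so has finite rank.

The range of this projection contains every eigenvector of $H$ with eigenvalue in $J$. This proves (a), and (b) follows because $\re\setminus\T$ is open. The range is also finite-dimensional and invariant under $H$, so it is spanned by eigenvectors. Therefore the spectral measure of a vector in the singular continuous subspace vanishes on every compact $J\subset\re\setminus\T$. This measure is carried by the countable set $\T$ and has no atoms, so it is zero. This proves (c). \qed

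\subsection{Proof of Theorem \ref{slow}}\label{ss-slow}

In Subsection \ref{ss-proof} the rate of decay of $\eps$ served only to make $\one_\Delta(H_\beta)P$ compact. We now obtain this compactness for $\alpha>1$ by treating positive and negative times separately, as in the method of Enss.

Fix an integer $N>2\alpha$ such that $\gamma:=\alpha(1-\frac1{2N})>1$. By \eqref{V} and H\"older's inequality,
\begin{equation}\label{holder}
\|Vf\|\le C\,\|f\|^{1-\alpha/N}\,\|\rho^NR_0f\|^{\alpha/N}.
\end{equation}
In particular, every wave packet satisfies $\|V\varphi_t\|\le C\jb{t}^{-\alpha}$. This bound is integrable, so the proof of \eqref{cook} still applies.

By \eqref{planch}, the formula $G\eta:=\int_\re\eta(t)\varphi_t\,dt$ defines a bounded operator $G:\Lt(\re)\to\Lt(\Omega)$, with $(G^*u)(t)=(\varphi_t,u)$. Let $\eta\in\Lt(\re)$ have compact support in $[0,\infty)$, and put $\eta_s:=\eta(\cdot-s)$ for $s\ge0$. Then $\|G\eta_s\|\le C\|\eta\|$, while \eqref{decay} and the Cauchy--Schwarz inequality give $\|\rho^NR_0G\eta_s\|\le C\jb{s}^{1/2-N}\|\eta\|$. Using \eqref{holder}, and integrating \eqref{cook} against $\eta(t)$, we obtain respectively
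$$
\|VG\eta_s\|\le C\jb{s}^{-\gamma}\|\eta\|,\qquad \|PG\eta\|\le\int_0^\infty\|VG\eta_s\|\,ds .
$$
Both inequalities extend by density to all $\eta\in\Lt(0,\infty)$. If $\eta$ runs through a weakly null sequence, the last integrand tends to zero for each $s$, because $V$ is compact. By dominated convergence, $PG\eta\to0$. The negative half-line is treated in the same way, with the lower sign in \eqref{cook}. Thus $PG$ is compact, and so is $G^*P$.

Finally, if $G_j$ corresponds to the packet $\varphi_t^j$ of Lemma \ref{l-cover}, then
$$
\|\one_\Delta(H_\beta)Pu\|^2\le\sum_{j=1}^m\|G_j^*Pu\|^2,\qquad u\in\Lt(\Omega).
$$
Hence $\one_\Delta(H_\beta)P$ is compact, and the argument following \eqref{HS} applies unchanged. \qed

\end{document}
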